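\documentclass[twocolumn,amsmath,amssymb,aps,pra]{revtex4}
\begin{document}

\title{Minimum power for optically plugging a magnetic quadrupole trap}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We present a semiclassical theory of the Majorana loss in an optically plugged quadrupole trap. The loss is usually taken to fall as a Boltzmann factor, and thus exponentially with the plug power $P$. We show that this law ends when spin flips on the wall of the plug take over. At fixed waist, the loss finally decreases only as $1/\ln P$. For a round beam of any profile, the best possible suppression is $\exp(-{\rm const}\times P^{2/5})$. A sum rule bounds the power needed for a given suppression, and a Gaussian beam of suitable waist comes within a factor of three of this bound. For the $^{23}$Na trap of Heo \emph{et al.} at 10~$\mu$K, about 50~mW is predicted to give the same suppression exponent as the 1.7~W plug in use. The correction to the Boltzmann exponent for an off-centered plug is also obtained.
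\end{abstract}

\maketitle

\section{Introduction}

Evaporative cooling in a magnetic trap is a standard route to large Bose-Einstein condensates (BECs)~\cite{Anderson,Davis}. The quadrupole trap is well suited to it, because its linear potential keeps the collision rate high. Its weakness is the field zero, where atoms escape through Majorana spin flips~\cite{Majorana}. The atoms can be kept away from the zero with a rotating bias field~\cite{Petrich}, an attractive optical trap~\cite{Lin}, or a repulsive plug beam~\cite{Davis,Naik}.

With a plug, Heo, Choi, and Shin produced $^{23}$Na condensates of $10^7$ atoms in a 17~s cycle~\cite{Heo}. They attributed the plugging effect to the reduced density at the zero and fitted the loss rate with a Boltzmann factor. The same picture has been used for $^{87}$Rb~\cite{Dubessy} and $^7$Li~\cite{Kim}. In it, only the barrier height matters, so that a tighter focus would give any desired suppression with arbitrarily little light. In practice, 532~nm plugs have waists of tens of micrometers and need watts of power. A smaller detuning reduces the power at the price of photon scattering~\cite{Gotlibovych}. To our knowledge, it has not been determined how far the plug itself can be shrunk.

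Here we calculate this limit. A plug deflects the atoms that it repels, and the deflection can flip their spins even though they never reach the zero. We write the loss rate as $\Gamma=\Gamma_0e^{-S}$, where $\Gamma_0$ is the rate without the plug. For a Gaussian beam of height $U_p=uk_BT$ and waist $w$, we find
\begin{equation}\label{eq:main1}
\min\{u,\,0.79K^{2/3}\}\le S\le\min\{u,\,2.03K^{2/3}\}
\end{equation}
to leading order for large $S$. Here $K=(w/b)^2$, and $b\sim1~\mu$m is the size of the spin-flip region. The Boltzmann law $S=u$ thus holds only for a wide enough beam. Furthermore, the least power that gives an exponent $S$, over all round beam profiles, satisfies
\begin{equation}\label{eq:main2}
\frac{8\sqrt2}{15}\,S^{5/2}\le W_{\min}\le\frac{\pi}{\sqrt2}\,S^{5/2}.
\end{equation}
The quantity $W$ is the optical potential integrated over the beam cross section, in units of $k_BTb^2$, and is proportional to the power. Finally, we derive the full loss rate at high power and the effect of displacing the beam.

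The calculation builds on the complex-time theory of nonadiabatic transitions~\cite{Landau,Dykhne,DP,JKP}. Related mechanisms are known in other settings: vibrational excitation at an exponential wall~\cite{LT}, depolarization of neutrons at a mirror~\cite{Steyerl}, and thermal tunneling near conical intersections~\cite{Fang}. This work is theoretical and reports no new measurement or cycle time.

\section{Theory}

We consider atoms of mass $m$ and magnetic moment $\mu$ in the state $|F=1,m_F=-1\rangle$. The field is $\mathbf B=(B'/2)(x,y,-2z)$. The plug propagates along $z$ and gives a spin-independent potential $V(x,y)\ge0$. As in Ref.~\cite{Heo}, we ignore the divergence of the beam and assume that collisions keep the incoming atoms in thermal equilibrium. The natural velocity and length are
\begin{equation}
v_T=\sqrt{\frac{k_BT}{m}},\qquad b=\sqrt{\frac{2\hbar v_T}{\mu B'}} .
\end{equation}
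Without the plug, the Landau-Zener cross section is $6\hbar v/\mu B'$~\cite{Alarcon}. Its thermal average at peak density $n_0$ gives the known $T^{-2}$ law for a cloud of $N$ atoms,
\begin{equation}\label{eq:bare}
\Gamma_0=\frac{9n_0v_Tb^2}{N}=\frac{9}{16\pi}\frac{\hbar}{m}\left(\frac{\mu B'}{k_BT}\right)^2 .
\end{equation}
The coefficient, 0.18, is close to the measured 0.14~\cite{Heo}. We compare $\Gamma$ and $\Gamma_0$ at equal density outside the plug.

Near the plug, we treat the motion classically and neglect the magnetic force and gravity. This requires $\mu B'w\ll U_p$. For the optimal plugs found below, it follows from $\mu B'b\ll k_BT$, which is well satisfied during evaporation. Unless stated otherwise, lengths are in units of $b$, velocities in $v_T$, and energies in $k_BT$.

\subsection{Spin-flip probability}\label{sec:prob}

Along an orbit, the Larmor phase is
\begin{equation}
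\varphi=\int\!\sqrt Q\,dt,\qquad Q=\rho^2+4z^2,
\end{equation}
with $\rho^2=x^2+y^2$. If a spin 1/2 with this Larmor frequency flips with probability $p$, a stretched spin $F$ leaves its state with probability $1-(1-p)^{2F}$~\cite{Majorana}. The value of $F$ therefore affects only prefactors.

We continue the orbit to complex time and call a point singular if the orbit is not analytic there or if $Q=0$. Let $|{\rm Im}\,\varphi|<A/2$ be the widest strip free of singular points. In the adiabatic limit,
\begin{equation}\label{eq:dykhne}
\ln p\simeq-A .
\end{equation}
The two directions of this relation have different status. The bound $\ln p\lesssim-A$ is a theorem, obtained by integrating the spin equation along a line just inside the edge of the strip~\cite{JKP,JP}. Equality is a theorem when the edge contains a single singular point that is a simple zero of $Q$~\cite{DP,JKP}. These two cases cover Eq.~(\ref{eq:main1}), the upper bound in Eq.~(\ref{eq:main2}), and Sec.~\ref{sec:off}. For the arbitrary profiles of Sec.~\ref{sec:power}, we adopt the standard semiclassical rule that the nearest singular point sets the exponent whatever its type~\cite{Landau}.

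Multiplying the height of a plug by $\lambda$ and its width by $\lambda^{3/4}$ preserves the shapes of all orbits and multiplies both the energy $E$ and $A$ by $\lambda$. All our exponents refer to the limit of large $\lambda$ at fixed beam shape. Orbits that stay in a large field have a correspondingly large $A$, so the integral over impact parameters converges. Laplace's method for the thermal average then gives
\begin{equation}\label{eq:S}
S=\inf_{\rm orbits}(E+A).
\end{equation}
Atoms that cross the barrier and pass through the zero have $A=0$. They give the Boltzmann value, and the question is whether reflected atoms give a smaller one.

\subsection{Quadrupole trap with Gaussian plug beam}\label{sec:gauss}

Let $V=u\exp(-2\rho^2/K)$, so that $w$ is the $1/e^2$ radius. We first bound $S$ from above with a head-on orbit in the plane $z=0$. For any round beam, $s=\rho^2$ obeys
\begin{equation}\label{eq:headon}
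(ds/d\varphi)^2=8\,[E-V(s)]
\end{equation}
on such an orbit. A Gaussian is an exponential in $s$, and for $E<u$ the solution is
\begin{equation}
s(\varphi)=\frac K2\ln\frac uE+K\ln\cosh\frac{2\sqrt{2E}\,\varphi}{K}.
\end{equation}
The nearest singular point in the upper half plane is the zero of $s$, which has
\begin{equation}\label{eq:Ah}
A_h(E)=\frac{K}{\sqrt{2E}}\arccos\sqrt{\frac Eu}.
\end{equation}
On the head-on orbit itself the field direction is constant. A small axial velocity, however, splits the double zero of $Q(t)$ into two simple zeros on the imaginary axis, and only the lower one lies on the edge of the strip. Equation~(\ref{eq:dykhne}) then holds on an open set of orbits whose $A$ is arbitrarily close to $A_h$. Hence $S\le E+A_h(E)$ for every $E\le u$.

Two consequences follow. With $E=u\cos^2(0.72)$, we find $S<u$ whenever $K<0.64\,u^{3/2}$, so the Boltzmann law fails for such a beam. Replacing the arccosine by $\pi/2$ and minimizing over $E$, we obtain
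\begin{equation}\label{eq:floor}
S\le S_\infty=\frac32\left(\frac{\pi K}{2}\right)^{2/3}
\end{equation}
for every plug height. Together with $S\le u$, this is the upper bound in Eq.~(\ref{eq:main1}).

The lower bound must cover all orbits, including those with axial motion and angular momentum. We show that every orbit with $E<V_1\le u$ satisfies
\begin{equation}\label{eq:lemma}
A\ge\frac{K\,(V_1-E)}{\sqrt2\,V_1^{3/2}},
\end{equation}
where $V_1$ is a free parameter. For this derivation only, we measure lengths in $w/\sqrt2$. Then $V=ue^{-s}$ with $s=\boldsymbol\rho\cdot\boldsymbol\rho$, and $d\varphi=(K/2)\sqrt Q\,dt$.

Take any real time $t_0$. Let the transverse position and velocity be $\boldsymbol\rho_0$ and $\mathbf v_0$, the potential be $V_0$, and the total kinetic energy be $E_k=E-V_0$. We define
\begin{equation}
\Lambda=\ln\frac{V_1}{V_0},\quad c^2=3V_1\rho_0^2+8E_k,\quad \tau_1=\frac{\sqrt\Lambda}{c},
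\end{equation}
and note that $0<\Lambda\le\rho_0^2$. Along $t=t_0+i\tau$, the equation of motion is $d^2\boldsymbol\rho/d\tau^2=-2V\boldsymbol\rho$. We have $|V|\le V_1$ as long as
\begin{equation}\label{eq:boot}
{\rm Re}\,s\ge\rho_0^2-\Lambda .
\end{equation}
Under this condition, comparison with $r''=2V_1r$ bounds the deviation $\boldsymbol\xi=\boldsymbol\rho-\boldsymbol\rho_0-i\mathbf v_0\tau$ from free flight:
\begin{equation}
|\boldsymbol\xi|\le\rho_0(\cosh\sqrt{2\theta}-1)+v_0\tau\left(\frac{\sinh\sqrt{2\theta}}{\sqrt{2\theta}}-1\right),
\end{equation}
with $\theta=V_1\tau^2$. Let $\omega=v_0\tau/\rho_0$. For $\tau\le\tau_1$ we have $3\theta+4\omega^2\le1$, since $v_0^2\le2E_k$. It follows that $|\boldsymbol\xi|\le j\theta\rho_0$ with $j=1.06+0.35\,\omega\le1.235$. Therefore
\begin{align}
\rho_0^2-v_0^2\tau^2-{\rm Re}\,s
&\le2|\boldsymbol\xi|\rho_0\sqrt{1+\omega^2}+|\boldsymbol\xi|^2\nonumber\\
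&\le\theta\rho_0^2\left[j(2+\omega^2)+\tfrac13j^2(1-4\omega^2)\right]\nonumber\\
&\le\theta\rho_0^2\left(2j+\tfrac13j^2\right)\le3\theta\rho_0^2 ,
\end{align}
where the third step uses $j>3/4$. The axial motion is free, so ${\rm Re}\,z^2\ge-v_z^2\tau^2$. Since $v_0^2+4v_z^2\le8E_k$, we obtain
\begin{equation}
{\rm Re}\,s\ge\rho_0^2-c^2\tau^2,\qquad {\rm Re}\,Q\ge\rho_0^2-c^2\tau^2 .
\end{equation}
The first inequality shows that Eq.~(\ref{eq:boot}) cannot fail before $\tau_1$. The second shows that $Q$ has no zero there and that ${\rm Re}\sqrt Q\ge\rho_0\sqrt{1-\tau^2/\tau_1^2}$. Thus ${\rm Im}\,\varphi$ increases along the vertical line, and no singular point is met before $2\,{\rm Im}\,\varphi$ reaches
\begin{equation}\label{eq:reach}
\frac{\pi K}{4}\rho_0\tau_1\ge\frac{\pi K}{4}\frac{\Lambda}{\sqrt{3V_1\Lambda+8E_k}} .
\end{equation}

It remains to bound this expression independently of $t_0$. With $\delta=1-e^{-\Lambda}$ and $\epsilon=E_k/V_1$, we have $1-E/V_1=\delta-\epsilon$. Equation~(\ref{eq:lemma}) then follows from
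\begin{equation}\label{eq:elem}
(\delta-\epsilon)^2(3\Lambda+8\epsilon)\le\frac{\pi^2}{8}\Lambda^2,\qquad0\le\epsilon\le\delta .
\end{equation}
We use the elementary bounds $\delta^2\le0.408\,\Lambda$ and $\delta^3\le0.262\,\Lambda^2$, which are tightest at $\Lambda=1.256$ and $0.763$, respectively. If $\Lambda\ge4\delta/3$, the left side of Eq.~(\ref{eq:elem}) decreases with $\epsilon$ and is at most $3\delta^2\Lambda\le1.224\,\Lambda^2$. Otherwise its maximum is $(8\delta+3\Lambda)^3/432<4\delta^3\le1.05\,\Lambda^2$. Both coefficients are below $\pi^2/8=1.2337$. The vertical lines from all $t_0$ fill the upper half of the strip, and the lower half follows by reflection. This establishes Eq.~(\ref{eq:lemma}).

We now choose $V_1=\min\{u,(K^2/2)^{1/3}\}$. Equation~(\ref{eq:lemma}) gives $E+A\ge V_1$ for $E<V_1$, and the same is trivially true for $E\ge V_1$. This is the lower bound in Eq.~(\ref{eq:main1}). In particular,
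\begin{equation}\label{eq:safe}
S=u\qquad\text{for}\quad K\ge\sqrt2\,u^{3/2}.
\end{equation}
The Boltzmann law therefore ends at a waist between $0.80$ and $1.19$ times $b\,u^{3/4}$.

\subsection{Loss rate at high plug power}

For $u\to\infty$ at fixed $K$, the loss rate can be calculated with its prefactor. Thermal atoms turn around near $\rho_c=[(K/2)\ln u]^{1/2}$. There the potential is an exponential wall with decay length $\ell=K/4\rho_c$, and $\ell/\rho_c=1/(2\ln u)$ is small. An atom with normal speed $v$ moves as
\begin{equation}
\dot\rho=v\tanh(vt/2\ell).
\end{equation}
The field is tilted from the horizontal by the angle $\chi=\arctan(2z/\rho)$. The reflection changes this angle at the rate $\dot\chi=-\dot\rho\sin\chi\cos\chi/\rho_c$. The Larmor frequency $\Omega=\rho_c/\cos\chi$ is constant during the reflection to leading order. The tangential and axial velocities also rotate the field, but the part of that rotation which varies on the time scale $\ell/v$ is smaller by a factor of order $1/\ln u$.

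Since the field turns only through an angle of order $\ell/\rho_c$ in the wall, first-order perturbation theory applies:
\begin{equation}
p=\left|\frac12\int\dot\chi\,e^{i\Omega t}dt\right|^2
=\left[\frac{\pi\ell\sin\chi\cos\chi}{\rho_c\sinh(\pi\Omega\ell/v)}\right]^2 .
\end{equation}
This has the Landau-Teller form~\cite{LT}. The product $\Omega\ell=K/(4\cos\chi)$ does not depend on $u$. A stronger plug pushes the atoms to a higher field, but its wall becomes steeper in the same proportion.

We multiply $2p$ by the flux $n_0ve^{-v^2/2}dv/\sqrt{2\pi}$ and by the wall area $2\pi\rho_c\,dz=\pi\rho_c^2\,d\chi/\cos^2\chi$. Using $\ell^2=K/(8\ln u)$ and Eq.~(\ref{eq:bare}), we obtain
\begin{equation}\label{eq:log}
\frac{\Gamma}{\Gamma_0}\simeq\frac{\pi^3}{36}\frac{K\,I(K)}{\ln u},
\end{equation}
where
\begin{equation}
I=\int_{-\pi/2}^{\pi/2}\!\!d\chi\int_0^\infty\!\frac{dv}{\sqrt{2\pi}}\,\frac{v\,e^{-v^2/2}\sin^2\chi}{\sinh^2(\pi K/4v\cos\chi)} .
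\end{equation}
Flips during the free flight have a Landau-Zener exponent of order $\rho_c^2/v$. Their thermal average vanishes faster than any power of $1/\ln u$ and can be dropped. At fixed waist $u\propto P$, so the loss falls only as $1/\ln P$.

For large $K$, the integral is dominated by $v=(\pi K/2)^{1/3}$ and small $\chi$, giving
\begin{equation}
\frac{\Gamma}{\Gamma_0}\simeq3.2\left(\frac{\pi K}{2}\right)^{1/3}\frac{e^{-S_\infty}}{\ln u}.
\end{equation}
The exponent in Eq.~(\ref{eq:floor}) is thus attained at high power.

\subsection{Minimum plug power}\label{sec:power}

One might hope to do better with a flat-topped or hollow beam. Let $V(s)\ge0$ be any analytic round profile that vanishes at large $s$, not necessarily monotonic, with $W=\pi\int V\,ds$.

We follow the head-on orbit of Eq.~(\ref{eq:headon}) from its outer turning point down to $s=0$. The phase changes by real amounts where $V<E$ and by imaginary amounts where $V>E$. The function $s(\varphi)$ is regular at the turning points, because it obeys $d^2s/d\varphi^2=-4\,dV/ds$. For almost every $E$, the path therefore reaches $s=0$ with $2|{\rm Im}\,\varphi|$ never exceeding
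\begin{equation}
A_h(E)=\int_{V>E}\frac{ds}{\sqrt{2[V(s)-E]}} .
\end{equation}
No wider strip can be free of singular points. Applying Eqs.~(\ref{eq:dykhne}) and (\ref{eq:S}) to the neighboring orbits, we find
\begin{equation}\label{eq:need}
A_h(E)\ge S-E .
\end{equation}

This is the step that uses the semiclassical rule of Sec.~\ref{sec:prob}. It can be checked to first order in a small axial offset $z$. The flip amplitude is then proportional to the Fourier transform of $d(1/\rho)/d\varphi$. By the Paley-Wiener theorem, that transform cannot decay faster than its nearest singular point allows.

The function $A_h$ depends on the profile, but one of its moments does not. We exchange the order of integration, as in Abel's inversion, and use $\int_0^V\!\sqrt{E/(V-E)}\,dE=\pi V/2$. This gives the sum rule
\begin{equation}\label{eq:sum}
\int_0^\infty A_h(E)\sqrt E\,dE=\frac{W}{2\sqrt2}.
\end{equation}
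By Eq.~(\ref{eq:need}), the left side is at least $\int_0^S(S-E)\sqrt E\,dE=4S^{5/2}/15$. This is the lower bound in Eq.~(\ref{eq:main2}).

For the upper bound, we take a Gaussian beam with $u=S$ and $K=\sqrt2\,S^{3/2}$. It has the exponent $S$ by Eq.~(\ref{eq:safe}), and $W=\pi uK/2=(\pi/\sqrt2)S^{5/2}$. The two bounds differ by a factor of $15\pi/16=2.95$. Equivalently, the best exponent at a given power lies between $0.72\,W^{2/5}$ and $1.12\,W^{2/5}$.

The lower bound used the potential along one ray only. It therefore extends to any beam with a mirror plane through the field zero, with $W$ replaced by $2\pi\int V\rho\,d\rho$ along a ray in that plane. For an elliptical Gaussian~\cite{Naik} or a displaced round one~\cite{Heo}, one of these rays gives no more than the true $W$. Neither can beat Eq.~(\ref{eq:main2}).

\subsection{Off-centered plug beam}\label{sec:off}

A displaced plug exerts a force at the field zero. Let its magnitude be $f$ in units of $k_BT/b$, and take $V=V(0)-fx$. This describes the plug when the force varies little over the distance $0.3f^3$ that turns out to matter. The orbits are $x=x_0+ft^2/2$, $y=y_0+v_yt$, and $z=z_0+v_zt$. Their energy is
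\begin{equation}
E=V(0)-fx_0+(v_y^2+v_z^2)/2,
\end{equation}
so only $x_0>0$ can lower the exponent.

For complex $\alpha$ and $\beta$ with ${\rm Re}\,\alpha>|{\rm Im}\,\beta|$, we have
\begin{equation}\label{eq:ineq}
{\rm Re}\sqrt{\alpha^2+\beta^2}\ge q\equiv\sqrt{({\rm Re}\,\alpha)^2-({\rm Im}\,\beta)^2}.
\end{equation}
To see this, write $\sqrt{\alpha^2+\beta^2}=X+iY$. Direct expansion gives $(X^2-q^2)(Y^2+q^2)=({\rm Re}\,\alpha\,{\rm Re}\,\beta+{\rm Im}\,\alpha\,{\rm Im}\,\beta)^2\ge0$. Applying Eq.~(\ref{eq:ineq}) twice on the line ${\rm Im}\,t=\tau$, we obtain
\begin{equation}
({\rm Re}\sqrt Q)^2\ge(x_0-f\tau^2/2)^2-(v_y^2+4v_z^2)\tau^2
\end{equation}
up to the first zero of the right side. Equality holds on the imaginary axis for $y_0=z_0=0$. These orbits therefore have the smallest $A$, and among them $v_y=0$ costs the least energy.

We write the right side as $(f^2/4)(k^2\tau_2^2-\tau^2)(\tau_2^2-\tau^2)$ with $0<k\le1$. Then $V(0)-E=f^2\tau_2^2g/2$ and $A=f\tau_2^3J$, where
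\begin{align}
g&=k-(1-k)^2/16,\\
J&=\int_0^k\!\sqrt{(k^2-t^2)(1-t^2)}\,dt .
\end{align}
The minimum of $E+A$ over $\tau_2$ is $V(0)-f^4g^3/54J^2$ for $g>0$. The ratio $g^3/J^2$ is largest at $k\approx0.22$, where $g=0.1820$ and $J=0.03778$. Hence
\begin{equation}\label{eq:off}
S=V(0)-0.078\,f^4 .
\end{equation}
A displacement thus costs more than the reduction of $V(0)$. The extra term reaches unity at $f\approx2$.

\section{Numerical estimates}

Table~\ref{tab} evaluates Eqs.~(\ref{eq:main2}) and (\ref{eq:safe}) for two existing traps. Both operate far inside the Boltzmann regime. In each, a waist near 8~$\mu$m would keep the same exponent with about 30 times less power at the same wavelength. No round beam can save more than another factor of three. These figures follow from exponents and omit power-law prefactors, so they should be read as estimates.

\begin{table}[t]
\caption{Plug parameters. The upper block lists published conditions. The lower block is calculated for a centered beam with the exponent $S=U_p/k_BT$.}\label{tab}
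\begin{ruledtabular}
\begin{tabular}{lcc}
 & $^{23}$Na~\cite{Heo} & $^{87}$Rb~\cite{Dubessy}\\
\hline
$B'$ (G/cm) & 180 & 111\\
$T$ ($\mu$K) & 10 & 8\\
$U_p/k_B$ ($\mu$K) & 90 & 100\\
Waist used ($\mu$m) & 45 & 46\\
Power used (W) & 1.7 & 5.8\\
\hline
$b$ ($\mu$m) & 1.23 & 1.07\\
$\mu B'b/k_BT$ & 0.07 & 0.05\\
$S$ & 9 & 12.5\\
Sufficient waist ($\mu$m) & 7.6 & 8.4\\
Sufficient power (mW) & 49 & 195\\
Lower bound on power (mW) & 17 & 66\\
\end{tabular}
\end{ruledtabular}
\end{table}

At fixed $U_p$ and $B'$, the required waist scales as $T^{-1/2}$. A plug designed for 10~$\mu$K therefore also obeys the Boltzmann law at all higher temperatures. The Rayleigh length of the 7.6~$\mu$m beam is 0.34~mm, which is long compared with the spin-flip region.

The plug of Ref.~\cite{Heo} is displaced by 17~$\mu$m and has $f\approx0.3$ at 10~$\mu$K, so the correction in Eq.~(\ref{eq:off}) is negligible. Wall-induced flips thus do not explain why the fitted barrier of that experiment, 25~$\mu$K, is below the calculated 68~$\mu$K. For the 7.6~$\mu$m beam, the same relative displacement is 3~$\mu$m and gives $f\approx1.7$. This sets the scale of the pointing stability needed. A narrow plug also changes the shape of the final trap, and we have not analyzed the effect of this change on the condensate number.

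\section{Conclusions}

We have determined the limit of optical plugging in a quadrupole trap within semiclassical theory. The Boltzmann law holds for $w\ge1.19\,b\,(U_p/k_BT)^{3/4}$ and fails once the waist is smaller than this by a third. In a narrower beam, spin flips on the wall of the plug dominate, and at high power the loss decreases only logarithmically. The power needed to suppress the loss by $e^{-S}$ grows as $S^{5/2}$ for the best round beam, and a Gaussian is optimal to within a factor of three. The exact constant remains open. The predicted saturation can be tested by measuring the lifetime of a thermal cloud as a function of power, using a plug with a waist of a few micrometers.

\end{document}
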